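\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,hyperref}

\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\D}{\operatorname{div}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sD}{\mathscr D}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Stable-driven SDEs with the fractional drift]{Necessary and sufficient conditions for exponential ergodicity of stable-driven SDEs with the fractional drift}
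\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional Langevin Monte Carlo is based on an SDE driven by a rotationally invariant $\alpha$-stable process, with a drift built from the target density. Huang, Majka and Wang proved that this SDE is exponentially ergodic for radial densities of order $O(|x|^{-d-\alpha})$, under further conditions on their derivatives. We show that it is well posed and ergodic for every positive locally Lipschitz density, and we characterise the targets for which it is exponentially ergodic, for all $d\ge1$ and $\alpha\in(0,2)$. The criterion becomes explicit if $\alpha>1$, if $d=1$, or if the target is radial. We also prove that the bound on the density alone implies their weighted convergence estimate, and we find the exact condition for that estimate in the radial class.
\end{abstract}
\maketitle

\section{Introduction}

Consider the problem of sampling from a probability measure
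$$\mu(dx)=\rho(x)\,dx,\qquad \rho=e^{-V},$$
on $\R^d$. When $\mu$ has heavy tails, the Langevin diffusion associated with $V$ can fail to converge exponentially fast \cite{RT}. Fractional Langevin Monte Carlo \cite{S,NSR} uses instead the solution $X$ to
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dZ_t .
\end{equation}
Here $\alpha\in(0,2)$, the process $Z$ is the stable process with generator $\cA=-(-\Delta)^{\alpha/2}$ and L\'evy density $k(z)=c_{d,\alpha}|z|^{-d-\alpha}$, and $b$ is the \emph{fractional drift}
\begin{equation}\label{drift}
b(x)=\frac1{\alpha\rho(x)}\,{\rm p.v.}\!\int (y-x)\,k(y-x)\,\rho(y)\,dy .
\end{equation}
We denote the transition function of $X$ by $P_t$, and write $\<x\>=(1+|x|^2)^{1/2}$.

The first rigorous study of \eqref{sde} is due to Huang, Majka and Wang \cite{HMW}. They define $b$ by one formula for $d>2-\alpha$ and by another for $d\le2-\alpha$. Under their hypotheses both agree with \eqref{drift}, by an integration by parts in the first case, and because $(\rho b)'=\cA\rho$ in the second. They assume that $V$ is radial, that
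\begin{equation}\label{tail}
\sup_x\,\<x\>^{d+\alpha}\rho(x)<\infty,
\end{equation}
and that several conditions on the derivatives of $V$ hold. For $d>2-\alpha$ these include the eventual monotonicity of $V$ and the boundedness of $\nabla\rho$. Their Theorem 1.1 then asserts that \eqref{sde} is well posed and that, for $\beta\in(0,\alpha)$ and $V_0(x)=(1+|x|)^\beta$, there are $C,\lambda>0$ with
\begin{equation}\label{weighted}
\|P_t(x,\cdot)-\mu\|_{\Var,V_0}:=\sup_{|f|\le V_0}|P_tf(x)-\mu(f)|\le CV_0(x)e^{-\lambda t},\qquad x\in\R^d,\ t\ge0 .
\end{equation}
(Their formulation, with a constant for each initial law having a finite $\beta$-moment, is equivalent to \eqref{weighted} by the uniform boundedness principle.) They also suggest that \eqref{tail} is optimal.

Later work has mostly dealt with other equations. Zhang and Zhang \cite{ZZ} proved \eqref{weighted} for stable-driven SDEs under a dissipativity condition, and proposed a sampler with multiplicative noise. Oechsler \cite{O} and Behme and L\"utke Schwienhorst \cite{BL} treated compound Poisson noise on the half-line. The latter authors also point out that the proof of invariance in \cite{HMW} needs the test functions to form a core. Knopova, Mokanu and Schilling \cite{KMS} studied the convolution equation that links the drift to the invariant density, assuming that such a core exists. Conditions of the type \eqref{tail} had appeared earlier in Poincar\'e inequalities for symmetric stable-like forms \cite{WW}. We know of no ergodicity theorem for \eqref{sde}--\eqref{drift} that covers general non-radial targets, and of no necessary condition.

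The following is our only standing hypothesis.

\smallskip
\noindent{\bf Assumption (V).} {\it The potential $V:\R^d\to\R$ is locally Lipschitz, and $\int e^{-V}dx=1$.}

\begin{theorem}\label{T:well}
For all $d\ge1$ and $\alpha\in(0,2)$, the SDE \eqref{sde} has a unique non-explosive strong solution. Its only invariant probability measure is $\mu$, and $\|P_t(x,\cdot)-\mu\|_\Var\to0$ as $t\to\infty$ for every $x$.
\end{theorem}

We call $X$ \emph{exponentially ergodic} if there are $\lambda>0$ and finite numbers $C(x)$ such that $\|P_t(x,\cdot)-\mu\|_\Var\le C(x)e^{-\lambda t}$ for all $x$ and $t$. For $r>0$ let $k_r(z)=c_{d,\alpha}(|z|\vee r)^{-d-\alpha}$, and put
$$a_r(x)=\int k_r(y-x)\,\mu(dy),\qquad J_r(x)=\frac1\alpha\int(y-x)k_r(y-x)\,\mu(dy).$$
Thus $J_r$ is the field $\rho b$ with the scales below $r$ smoothed out. For $T:\R^d\to\R$ set
$$[T]_r=\sup_{x\ne y}\frac{|T(x)-T(y)|}{\log(1+|x-y|/r)} .$$
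If this is finite, then $T$ is Lipschitz and $|\nabla T|\le[T]_r/r$. We say that ${\rm H}(r,\Lambda)$ holds if there are a function $T$ with $[T]_r\le1$ and a constant $C_T$ such that
\begin{equation}\label{H}
J_r(x)\cdot\nabla T(x)\le-\Lambda a_r(x)+C_T\<x\>^{-d-\alpha}\quad\text{for a.e. }x .
\end{equation}
It is enough to check \eqref{H} for large $|x|$. Our main result says that this first-order deterministic inequality decides exponential ergodicity.

\begin{theorem}\label{T:main}
Let $d\ge1$ and $\alpha\in(0,2)$. There is $\Lambda_0=\Lambda_0(d,\alpha)$ such that the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is exponentially ergodic;
\item[(ii)] ${\rm H}(r,\Lambda_0)$ holds for some $r>0$;
\item[(iii)] for every $\Lambda>0$ and all sufficiently large $r$, ${\rm H}(r,\Lambda)$ holds with a smooth $T$.
\end{itemize}
\end{theorem}

In the following cases the criterion can be read directly from the masses of balls or shells.

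\begin{theorem}\label{T:explicit}
{\rm(i)} Let $\alpha\in(1,2)$, with $d$ and $V$ arbitrary. Then $X$ is exponentially ergodic if and only if there is a function $T$ with $[T]_1<\infty$ and
\begin{equation}\label{ray}
x\cdot\nabla T(x)\ge|x|^{d+\alpha}\mu(B(x,1))\quad\text{for a.e. }x .
\end{equation}
{\rm(ii)} Let $\alpha\in(0,2)$, and suppose that $d=1$ or that $V$ is radial. Then $X$ is exponentially ergodic if and only if
\begin{equation}\label{log}
\sup_{a,w\ge0}\ \frac1{\log(2+w)}\int_{\{a\le|x|\le a+w\}}|x|^\alpha\,\mu(dx)<\infty .
\end{equation}
\end{theorem}

Finally, every hypothesis of \cite[Theorem 1.1]{HMW} other than \eqref{tail} can be dropped. In the radial setting of that paper, \eqref{tail} can be replaced by an exact condition.

\begin{theorem}\label{T:weighted}
Let $d\ge1$ and $0<\beta<\alpha<2$.
\begin{itemize}
\item[(i)] Condition \eqref{tail} implies \eqref{weighted}.
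\item[(ii)] The estimate \eqref{weighted} implies
\begin{equation}\label{weak}
\sup_{R>0}R^\alpha\mu(|x|>R)<\infty .
\end{equation}
\item[(iii)] If $d=1$ or $V$ is radial, then \eqref{weighted} and \eqref{weak} are equivalent.
\end{itemize}
\end{theorem}

The value $\beta=0$, which is formally allowed in \cite{HMW}, must be excluded. Indeed, for a stable target $X$ is an Ornstein--Uhlenbeck process, which is not uniformly ergodic.

\begin{remark}
These results show to what extent \eqref{tail} is optimal.

(1) If $\rho$ is radial and non-increasing, then \eqref{weak} is equivalent to \eqref{tail}. If $\rho$ is radial and $|x|^{d+\alpha}\rho(x)\to\infty$, then \eqref{log} fails for $a=0$.

(2) Neither \eqref{tail} nor \eqref{weak} is necessary for exponential ergodicity. Take a radial density comparable to $n|x|^{-d-\alpha}$ on the shells $2^n\le|x|\le2^{n+1}$ with $n=1,2,4,8,\dots$, and to $\<x\>^{-d-\alpha}$ elsewhere, with transition layers of unit width. It satisfies \eqref{log} but not \eqref{weak}.

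(3) Symmetry cannot be removed from Theorem \ref{T:explicit}(ii) or Theorem \ref{T:weighted}(iii). Let $d\ge2$, $\alpha>1$ and $\rho(x)=c\prod_i\<x_i\>^{-1-\gamma}$. Then \eqref{log} and \eqref{weak} hold as soon as $\gamma>\alpha$. However, integrating \eqref{ray} along rays close to a coordinate axis gives $R^{d+\alpha-1-\gamma}=O(\log R)$. So $X$ is exponentially ergodic exactly when $\gamma\ge d+\alpha-1$, which is \eqref{tail}.
\end{remark}

\begin{remark}
For an irregular target $b$ may point outwards at arbitrarily distant points, so the pointwise Lyapunov estimate of \cite{HMW} is not available. We split $\rho b$ into $J_r$ and a local part, and absorb the local part into the dissipation produced by the jumps. Several of our tools are known. Exponential weights in energy estimates go back to Davies \cite{Da}, and the joint control of a moment and the entropy to Nash \cite{N}. Non-local entropy dissipation is used as in \cite{GI}. Energy criteria for non-explosion of non-symmetric diffusions appear in \cite{St}. Formula \eqref{tweedie} below is the fractional Tweedie formula of Yoon et al.\ \cite{Y}; see also \cite{HB}.

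Two questions remain open for non-radial targets in dimension $d\ge2$. We have no criterion simpler than Theorem \ref{T:main} when $\alpha\le1$, and no exact criterion for the stronger property \eqref{weighted}.
\end{remark}

Section \ref{S:drift} collects facts about the drift, and Section \ref{S:sde} contains the proof of Theorem \ref{T:well}. Theorems \ref{T:main}, \ref{T:explicit} and \ref{T:weighted} are proved in Sections \ref{S:main}, \ref{S:explicit} and \ref{S:weighted}. Unless stated otherwise, the constants $c,C>0$ depend only on $d$ and $\alpha$, whereas $c_*,C_*$ may depend on other fixed data. We write $B_r=B(0,r)$.

\section{Properties of the fractional drift}\label{S:drift}

\subsection{The case of a general target}
Put $K(z)=-zk(z)/\alpha$, $K_r(z)=-zk_r(z)/\alpha$ and $J=\rho b$. Then $J={\rm p.v.}\,K*\rho$ and $J_r=K_r*\mu$. The field $K_r$ is Lipschitz, and
\begin{equation}\label{kernel}
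\D K=k\ \text{ on }\R^d\setminus\{0\},\quad |K_r|\le Cr^{1-d-\alpha},\quad|\nabla K_r|\le Ck_r,\quad |K-K_r|(z)\le C|z|k(z)\I_{\{|z|<r\}} .
\end{equation}

\begin{lemma}\label{L:holder}
If $\alpha<1$, then $b$ is locally Lipschitz. If $\alpha\ge1$, then $b$ is locally $\gamma$-H\"older continuous for every $\gamma<2-\alpha$.
\end{lemma}

\begin{proof}
We work on a fixed ball, with $s\le1$. As $K-K_s$ is odd and $\rho$ is locally Lipschitz, $|J-J_s|\le C_*s^{2-\alpha}$. The field $J_1$ is Lipschitz. The Lipschitz constant of $J_s-J_1=(K_s-K_1)*\rho$ is at most $C_*\int_{B_1}|K_s|\,dz$. This is $O(1)$, $O(\log(2/s))$ or $O(s^{1-\alpha})$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. To estimate $|J(x)-J(y)|$, take $s=|x-y|$.
\end{proof}

\begin{lemma}\label{L:far}
Fix $r>0$. As $|x|\to\infty$, uniformly over any tight family of targets,
\begin{equation}\label{far}
J_r(x)\cdot\nabla\log\<x\>=-k(x)/\alpha+o(a_r(x)).
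\end{equation}
Hence, if $[T]_r\le1$ and \eqref{H} holds with $\Lambda\ge2$, there is $A\ge1$ such that $S=T+A\log\<x\>$ is bounded below and
\begin{equation}\label{S}
J_r\cdot\nabla S\le-\Lambda a_r/2\quad\text{a.e. outside a ball.}
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{far} is $\int K_r(x-y)\cdot x\<x\>^{-2}\mu(dy)$. The region $|x-y|\le\delta|x|$ contributes at most $\delta a_r(x)/\alpha$ in absolute value. On the remaining region the integrand divided by $k(x)$ is bounded, and it tends to $-1/\alpha$ locally uniformly in $y$. Since $a_r(x)\ge k(x)/2$ for large $|x|$, we obtain \eqref{far}. For \eqref{S}, take $A>1+\alpha C_T/c_{d,\alpha}$.
\end{proof}

Let $L=\cA+b\cdot\nabla$. For a smooth convex function $F$ put
$$\Gamma_Ff(x)=\int\big[F(f(y))-F(f(x))-F'(f(x))(f(y)-f(x))\big]k(y-x)\,dy,$$
so that $LF(f)=F'(f)Lf+\Gamma_Ff$. We write $\Gamma$ when $F(s)=s^2$, and set $\cE(f)=\int\Gamma f\,d\mu$. For a Lipschitz function $\psi\in W^{1,1}(\R^d)$ define
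\begin{gather*}
m_\psi(x,y)=k(y-x)(\psi(x)-\psi(y))-K(y-x)\cdot\nabla\psi(y),\\
\cB(\psi,f)=\iint(f(y)-f(x))\,m_\psi(x,y)\,dy\,\mu(dx).
\end{gather*}
For each $\delta>0$, the Cauchy--Schwarz inequality and \eqref{kernel} give
\begin{equation}\label{Bbound}
\iint_{\{|y-x|\le\delta\}}|f(y)-f(x)|\,|m_\psi|\,dy\,\mu(dx)\le C_*\delta^{1-\alpha/2}\cE(f)^{1/2},\qquad \sup_x\int_{\{|y-x|>\delta\}}|m_\psi|\,dy<\infty .
\end{equation}
So $\cB(\psi,f)$ converges absolutely if $f$ is bounded and $\cE(f)<\infty$.

\subsection{The case of a smooth target}
Let $p_\e$ be the density of $Z_\e$. We use the classical facts that $p_1\asymp\<z\>^{-d-\alpha}$, that $p_1(z)/k(z)\to1$ at infinity, and that $|\nabla^jp_1|\le C_jp_1$; see \cite{BG,BJ}. Call a target \emph{smooth} if $\rho=p_\e*\pi$ for some $\e>0$ and some compactly supported probability measure $\pi$. Let $\sD$ be the set of $f\in C_b^\infty$ for which $Lf$ is bounded.

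\begin{lemma}\label{L:smooth}
For a smooth target, $b$ is the sum of a linear map and a $C_b^\infty$ field, and $\mu$ is invariant. In particular, $\int Lf\,d\mu=0$ and $2\int fLf\,d\mu=-\cE(f)$ for $f\in\sD$. Let $f$ and $q\ge0$ be smooth and constant outside a compact set. Then the following hold, with bounds that are locally uniform in $t$.
\begin{itemize}
\item[(i)] The function $u_t(x)=\Ee^x[e^{-\int_0^tq(X_s)ds}f(X_t)]$ belongs to $\sD$, and $\partial_tu_t=(L-q)u_t$.
\item[(ii)] If $X_0\sim f\mu$, then $X_t\sim g_t\mu$, where $g_t\in\sD$, $\inf f\le g_t\le\sup f$, and $\partial_tg_t$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
The Fourier transform of $K$ is $i\xi|\xi|^{\alpha-2}$. Hence $\D J=\cA\rho$ and $K*p_\e(z)=-zp_\e(z)/(\alpha\e)$, so that
\begin{equation}\label{tweedie}
b(x)=\frac1{\alpha\e}\Big(\frac1{\rho(x)}\int y\,p_\e(x-y)\,\pi(dy)-x\Big).
\end{equation}
The first term is in $C_b^\infty$. Thus the flows of \eqref{sde} and of $dY_t=-b(Y_t)\,dt+dZ_t$ have spatial derivatives of all positive orders with deterministic bounds. This gives (i); note that $\partial_tu_t$ is obtained by replacing $f$ with the bounded function $(L-q)f$.

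By a change of variables and time reversal of $Z$, an initial density $\varphi$ evolves into
$$\varphi_t(x)=\Ee^x\big[\varphi(Y_t)e^{-\int_0^t\D b(Y_s)\,ds}\big],\qquad\partial_t\varphi_t=\cA\varphi_t-\D(b\varphi_t).$$
For $\varphi=\rho$, It\^o's formula gives $\varphi_t=\rho$. For $\varphi=f\rho$, all derivatives of $\varphi$ are $O(\rho)$, and so is $\cA\varphi-\D(b\varphi)$. The same is therefore true of $\nabla^j\varphi_t$ and $\partial_t\varphi_t$. The equation then shows that $b\cdot\nabla g_t$ is bounded, where $g_t=\varphi_t/\rho$.
\end{proof}

\begin{lemma}\label{L:ibp}
Let the target be smooth, and put $\cA_rf(x)=\int(f(x+z)-f(x))\D K_r(z)\,dz$. If $g\in C_b^1$, and $f\in C^2$ has a bounded Hessian and satisfies $|\nabla f|\le C_*\<x\>^{\beta-1}$ for some $\beta\in(0,\alpha)$, then
\begin{equation}\label{split}
\int gLf\,d\mu=\int g\,J_r\cdot\nabla f\,dy+\int g\,\cA_rf\,d\mu+\iint(K-K_r)(y-x)\cdot\nabla f(y)\,(g(y)-g(x))\,dy\,\mu(dx).
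\end{equation}
If $f\in\sD$ and $\psi\in W^{1,1}$ is Lipschitz, then $\int\psi Lf\,d\mu=\cB(\psi,f)$.
\end{lemma}

\begin{proof}
Since $K-K_r$ vanishes on $|z|=r$, integration by parts gives
$$(\cA-\cA_r)f(x)=-{\rm p.v.}\!\int(K-K_r)(y-x)\cdot\nabla f(y)\,dy .$$
Also $(J-J_r)(y)={\rm p.v.}\int(K-K_r)(y-x)\,\mu(dx)$. These two formulas yield \eqref{split}.

Next let $\psi$ have compact support. Write
$$\int\psi J\cdot\nabla f\,dy=\int{\rm p.v.}\!\int\psi(y)K(y-x)\cdot\nabla_y(f(y)-f(x))\,dy\,\mu(dx),$$
integrate by parts in $y$, and add $\int\psi\cA f\,d\mu$. The result is $\cB(\psi,f)$. In both integrations by parts the boundary term on $|y-x|=\delta$ is $O(\delta^{2-\alpha})$. The case of a general $\psi$ follows by truncation.
\end{proof}

Given any target $\mu$, let $\mu^\e$ be the smooth target with density $\rho^\e=p_\e*\mu(\,\cdot\,|B_{1/\e})$, and let $b^\e$ be its drift. If $\rho$ is radial, so is $\rho^\e$. If \eqref{tail} holds for $\rho$, then it holds for $\rho^\e$ uniformly in small $\e$.

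\begin{lemma}\label{L:approx}
As $\e\to0$, we have $\rho^\e\to\rho$ in $L^1$ and locally uniformly, and $b^\e\to b$ locally uniformly.
\end{lemma}

\begin{proof}
The claims about $\rho^\e$ are standard. Let $\chi\in C_c^\infty$ equal $1$ on $B_{R+1}$. The field $K*(\chi\rho)$ is bounded and uniformly continuous, so $p_\e*K*(\chi\rho)\to K*(\chi\rho)$ uniformly. On $B_R$, the contribution of $(1-\chi)\rho$ converges uniformly as well, because $K*p_\e=-zp_\e/(\alpha\e)\to K$ uniformly on $\{|z|\ge1\}$.
\end{proof}

\section{Properties of the SDE with the fractional drift}\label{S:sde}

For $\chi\in C_c^\infty$, the SDE with drift $\chi b$ has a pathwise unique strong solution, by Lemma \ref{L:holder}. This is classical for $\alpha<1$. For $\alpha\ge1$ it follows from \cite[Theorem 1.1]{P}, which covers bounded $\gamma$-H\"older drifts with $\gamma>1-\alpha/2$. So \eqref{sde} has a unique strong solution up to an explosion time $\zeta>0$, and this solution is strong Markov.

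Let $X^\e$ be the solution for the target $\mu^\e$. The laws of the solutions with drifts $\chi b^\e$ are tight. By Lemma \ref{L:approx}, every limit point solves the equation with drift $\chi b$, whose law is unique. Consequently
\begin{equation}\label{liminf}
\Pp^x\Big(\zeta\le1\text{ or }\sup_{t\le1}|X_t|>R\Big)\le\liminf_{\e\to0}\Pp^x\Big(\sup_{t\le1}|X^\e_t|>R\Big),
\end{equation}
and $X^\e\to X$ in law once we know that $\zeta=\infty$.

Let $\sigma_\delta$ be the time of the first jump of $Z$ larger than $\delta$. It is exponential with rate $c\delta^{-\alpha}$. For measurable $h\ge0$, the compensation formula gives
\begin{equation}\label{jump}
\Ee^x[h(\sigma_\delta,X_{\sigma_\delta});\sigma_\delta<\zeta]=\int_0^\infty\Ee^x\Big[\I_{\{s<\sigma_\delta\wedge\zeta\}}\int_{\{|z|>\delta\}}h(s,X_s+z)k(z)\,dz\Big]ds .
\end{equation}
In particular, the law of $X_{\sigma_\delta}$ is absolutely continuous. Since $b$ is locally bounded, for every compact set $E$ we also have
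\begin{equation}\label{exit}
\Pp^x\Big(\sup_{s\le t}|X_s-x|>1\Big)\le C_Et,\qquad x\in E,\ t>0 .
\end{equation}

Fix a smooth function $f_1$ with $\I_{\{|x|\ge2\}}\le f_1\le\I_{\{|x|>1\}}$, and put $f_R=f_1(\cdot/R)$.

\begin{proposition}\label{P:flux}
The solution does not explode, $\mu$ is invariant, and for all $R,t>0$,
\begin{gather}
\int(P_tf_R-f_R)^2\,d\mu\le CtR^{-\alpha},\label{flux1}\\
\Pp^\mu\Big(\sup_{s\le1}|X_s|>2R\Big)\le C\big(\mu(|x|>R)+R^{-\alpha}\big).\label{flux2}
\end{gather}
\end{proposition}

\begin{proof}
Suppose first that the target is smooth. We apply \eqref{split} with $r=R$. By \eqref{kernel} and Young's inequality,
$$\Big|\int wLf_R\,d\mu\Big|\le\tfrac14\cE(w)+CR^{-\alpha}\qquad\text{for }w\in\sD\text{ with }|w|\le1 .$$
For $w_t=P_tf_R-f_R$ this gives $\frac d{dt}\int w_t^2\,d\mu\le CR^{-\alpha}$, and \eqref{flux1} follows.

Now let $q\ge0$ be smooth, constant at infinity, and positive exactly on $\{|x|>2R\}$. Put $v_t(x)=\Ee^xe^{-\int_0^tq(X_s)ds}$ and $w_t=1-v_t-f_R$. Then $\partial_tw=Lw+Lf_R+qv$, and $w=-v$ wherever $q>0$. Hence
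$$\frac d{dt}\int w_t^2\,d\mu+\frac12\cE(w_t)+2\int qv_t^2\,d\mu\le CR^{-\alpha},\qquad w_0=-f_R .$$
Since $\cE(v_t)\le2\cE(w_t)+CR^{-\alpha}$, we get
$$\int(1-v_1)\,d\mu\le1-\int v_1^2\,d\mu=\int_0^1\Big(\cE(v_t)+2\int qv_t^2\,d\mu\Big)dt\le C\big(\mu(|x|>R)+R^{-\alpha}\big).$$
Replacing $q$ by $nq$ and letting $n\to\infty$ proves \eqref{flux2}.

For a general target, \eqref{liminf} and Fatou's lemma give \eqref{flux2} with the event $\{\zeta\le1\}$ included. Letting $R\to\infty$, we see that $\Pp^y(\zeta\le1)=0$ for a.e.\ $y$. For arbitrary $x$, formula \eqref{jump} then gives $\Pp^x(\zeta\le1)\le\Pp^x(\zeta\le\sigma_\delta)$, which tends to $0$ with $\delta$. Thus $\zeta=\infty$ almost surely, by the Markov property. Invariance and \eqref{flux1} now pass to the limit from $\mu^\e$.
\end{proof}

\begin{lemma}\label{L:small}
If $\mu(A)>0$, then $P_t(x,A)>0$ for all $x$ and $t>0$. Every compact set $E$ is small for every $P_t$ with $t>0$; that is, the measures $P_t(x,\cdot)$, $x\in E$, dominate a common non-zero measure.
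\end{lemma}

\begin{proof}
Choose $\delta$ with $\sup_z\mu(B(z,\delta))<\mu(A)$. By invariance, $\int_{\{|y-z|>\delta\}}P_s(y,A)\,\mu(dy)>0$ for all $s$ and $z$. So \eqref{jump} gives $P_t(x,A)>0$. Next let $B$ be a ball at distance greater than $2$ from $E$. By \eqref{jump} with $\delta=1$ and by \eqref{exit}, there is $s_0\in(0,t)$ such that
$$P_t(x,\cdot)\ge c_*\int_0^{s_0}\!\int_BP_{t-s}(y,\cdot)\,dy\,ds,\qquad x\in E.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:well}]
Only convergence remains to be shown, since it implies that the invariant probability measure is unique. By Lemma \ref{L:small}, the chain $P_1$ is irreducible and aperiodic. It has the invariant probability measure $\mu$, so $\|P_t(y,\cdot)-\mu\|_\Var\to0$ for a.e.\ $y$ by \cite[Theorem 4]{RR04}. The strong Markov property at $\sigma_1$, together with \eqref{jump}, extends this to every starting point.
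\end{proof}

\section{The general criterion}\label{S:main}

For $0\le q\in C_c^\infty$, $\lambda>0$ and $N\in(0,\infty]$ put
$$u_t(x)=\Ee^xe^{-\int_0^tq(X_s)ds},\qquad W_N=1+\lambda\int_0^Ne^{\lambda t}u_t\,dt .$$
For finite $N$, let $h_N=q(W_N-1)-\lambda W_N+\lambda e^{\lambda N}u_N$.

\begin{lemma}\label{L:energy}
Let $N<\infty$. Then $\cE(W_N)<\infty$. For every smooth convex $F$ on $[1,\infty)$ and every non-negative Lipschitz $\psi\in W^{1,1}$,
\begin{equation}\label{energy}
\int\psi\,\big(F'(W_N)h_N+\Gamma_FW_N\big)\,d\mu\le\cB(\psi,F(W_N)).
\end{equation}
\end{lemma}

\begin{proof}
For a smooth target we have $LW_N=h_N$. Hence \eqref{energy} is an equality by Lemma \ref{L:ibp}, and $\cE(W_N)=-2\int W_Nh_N\,d\mu$. Along the targets $\mu^\e$, the functions $W_N$ and $h_N$ converge pointwise and boundedly, and so the energies stay bounded. The right-hand side of \eqref{energy} therefore converges, by \eqref{Bbound} and Lemma \ref{L:approx}. We apply Fatou's lemma to $\cE(W_N)$ and to the term with $\Gamma_F$.
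\end{proof}

\begin{lemma}\label{L:kill}
{\rm(i)} If $W_\infty\in L^1_{\rm loc}$, then $\int W_\infty\<y\>^{-d-\alpha}dy<\infty$, and $X$ is exponentially ergodic.

{\rm(ii)} If $X$ is exponentially ergodic, then $\int\|P_n(x,\cdot)-\mu\|_\Var\,\mu(dx)$ decays exponentially in $n$. Moreover, $q$ and $\lambda$ can be chosen so that $\int u_t\,d\mu\le C_*e^{-2\lambda t}$.
\end{lemma}

\begin{proof}
(i) Note that $u_t$ decreases in $t$. By \eqref{jump} and \eqref{exit},
$$u_t(x)\ge c_*\int_{\{|y|>3\}}u_t(y)k(y)\,dy\qquad\text{for }|x|\le1,\ t\ge1 .$$
Taking $x$ with $W_\infty(x)<\infty$ gives the first claim. It follows that $\int u_t\<y\>^{-d-\alpha}dy\le C_*e^{-\lambda t}$.

Let $x$ range over a compact set, and let $\delta\le1\le t$. Outside an event of probability $C_*\delta^{\alpha/2}$, we have $\sigma_\delta\le\delta^{\alpha/2}$ and $X$ stays in $B(x,1)$ before $\sigma_\delta$. Hence \eqref{jump} gives
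$$u_t(x)\le C_*\delta^{\alpha/2}+C_*\delta^{-d-\alpha}e^{-\lambda t}.$$
With $\delta=e^{-\lambda t/(2d+2\alpha)}$ we see that, after decreasing $\lambda$, the function $W=W_\infty$ is locally bounded. By the Markov property,
$$e^{\lambda t-\int_0^tq(X_s)ds}\,(W(X_t)-1)+\lambda\int_0^te^{\lambda s-\int_0^sq(X_v)dv}\,ds$$
is a martingale. Integrating by parts, we find that the extended generator maps $W$ to
$$q(W-1)-\lambda W\le-\lambda W+C_*\I_{{\rm supp}\,q}.$$
For an irreducible aperiodic process, such an inequality with $W\ge1$ and a small set implies $\|P_t(x,\cdot)-\mu\|_\Var\le C_*W(x)e^{-c_*t}$; see \cite[Theorem 5.2(c)]{DMT}. Lemma \ref{L:small} verifies these hypotheses.

(ii) For a geometrically ergodic, irreducible and aperiodic chain there are $U\ge1$ with $m:=\mu(U)<\infty$ and $\vartheta<1$ such that $\|P_n(x,\cdot)-\mu\|_{\Var,U}\le C_*\vartheta^nU(x)$ for a.e.\ $x$; see \cite[Proposition 2.1]{RR97}. This gives the first claim.

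Choose $q$ with $\int u_1\,d\mu\le1/4$. Then choose $n$ such that, almost everywhere, $P_nU\le U/4+m$, and $u_n\le P_{n-1}u_1\le3/4$ on $\{U\le4m\}$. Let $Qf(x)=\Ee^x[e^{-\int_0^nq(X_s)ds}f(X_n)]$. Then $Q(U+8m)$ is at most $U/2+8m$ on $\{U>4m\}$, and at most $8m$ on $\{U\le4m\}$. So $Q(U+8m)\le\vartheta'(U+8m)$ a.e.\ for some $\vartheta'<1$. Since $Q$ respects null sets, we may iterate, and obtain $\int u_{jn}\,d\mu\le9m(\vartheta')^j$.
\end{proof}

\subsection{Sufficiency}

\begin{proposition}\label{P:suff}
There is $\Lambda_0=\Lambda_0(d,\alpha)$ such that ${\rm H}(r,\Lambda_0)$ implies exponential ergodicity.
\end{proposition}

\begin{proof}
Let $\Lambda_0\ge2$, and take $S$ and $A$ from Lemma \ref{L:far}. Put $\psi=e^{-\eta S}$, where $\eta>0$ is so small that $\eta(1+A)(1+r)$ is less than a small constant depending on $d$ and $\alpha$. Then $\psi$ is bounded and Lipschitz, and $\psi(x)\le2\psi(y)$ for $|x-y|\le r$. Outside a ball we have $|\nabla\psi|\le2\eta\psi/r$. Below, $B$ denotes a large ball. Neither $B$ nor $C_*$ depends on $q$, $\lambda$ or $N$.

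Write $W=W_N$ and
$$I_0=\int\psi W^2d\mu,\quad I_1=\int\psi W^2a_r\,dy,\quad I_2=\iint_{\{|y-x|\le r\}}\psi(x)(W(y)-W(x))^2k(y-x)\,dy\,\mu(dx).$$
Averaging $W(x)^2\le2W(y)^2+2(W(y)-W(x))^2$ over $y\in B(x,r)$ gives
\begin{equation}\label{I0}
r^{-\alpha}I_0\le C(I_1+I_2).
\end{equation}

Decompose $m_\psi=m'+m''$, where $m'(x,y)=\D_y[K_r(y-x)(\psi(x)-\psi(y))]$. By \eqref{kernel},
$$|m''(x,y)|\le C|y-x|k(y-x)\I_{\{|y-x|\le r\}}\sup_{B(x,r)}|\nabla\psi| .$$
We use \eqref{energy} with $F(s)=s^2$ and the test function $(1-f_n)\psi$, for which the corresponding $m'(x,\cdot)$ has integral zero. Let $n\to\infty$. The term containing $J_r\cdot\nabla f_n$ disappears, because $n^{-1}\sup_x\int_{B_{2n}}|K_r(y-x)|\,dy\to0$. Using \eqref{S} and dominated convergence, we get
\begin{equation}\label{suff}
\begin{split}
2\int\psi W\big(q(W-1)-\lambda W\big)\,d\mu&+\int\psi\,\Gamma W\,d\mu\le-\frac{\eta\Lambda_0}2I_1+C_*\int_BW^2d\mu\\
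&+\iint W(y)^2(\psi(x)-\psi(y))\D K_r(y-x)\,dy\,\mu(dx)\\
&+\iint(W(y)^2-W(x)^2)\,m''(x,y)\,dy\,\mu(dx).
\end{split}
\end{equation}

On $\{|y-x|>r\}$ we have $\D K_r=k$. There we combine the first double integral with the corresponding part of $\int\psi\,\Gamma W\,d\mu$, by means of the inequality
$$W(y)^2(\psi(x)-\psi(y))-\psi(x)(W(y)-W(x))^2\le\psi(x)W(x)^2\big(e^{\eta(S(y)-S(x))}-1\big).$$
Now $S(x+z)-S(x)\le\log(1+|z|/r)+A\log(1+|z|/\<x\>)$ and $\eta(1+A)\le\alpha/2$. So the function
$$x\mapsto\int_{\{|z|>r\}}\big(e^{\eta(S(x+z)-S(x))}-1\big)k(z)\,dz$$
is bounded above, and it is at most $C\eta r^{-\alpha}$ outside $B$.

The part of the first double integral over $\{|y-x|\le r\}$ is at most $C\eta I_1+C_*\int_BW^2d\mu$. For the second double integral we use
$$|W(y)^2-W(x)^2|\le2W(x)|W(y)-W(x)|+|W(y)-W(x)|^2$$
and Young's inequality. It is at most $I_2/4+C\eta^2r^{-\alpha}I_0+C_*\int_BW^2d\mu$. Thus \eqref{suff} yields
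$$2\int\psi qW(W-1)\,d\mu-2\lambda I_0+\tfrac34I_2\le-\eta\big(\tfrac12\Lambda_0-C\big)I_1+C\eta r^{-\alpha}I_0+C_*\int_BW^2d\mu .$$

By \eqref{I0}, if $\Lambda_0$ is large enough in terms of $d$ and $\alpha$, the first two terms on the right are together at most $-\eta r^{-\alpha}I_0+\frac34I_2$. Take $\lambda=\eta r^{-\alpha}/4$, and take $q$ with $\psi q\ge C_*$ on $B$. Since $W^2\le2W(W-1)+4$, we conclude that $2\lambda I_0\le4C_*$ for all $N$. Hence $W_\infty\in L^2_{\rm loc}$, and Lemma \ref{L:kill}(i) applies.
\end{proof}

\subsection{Necessity}
Let $\psi(z)=cr^{-d}\<z/r\>^{-d-\alpha}$, normalised to be a probability density. Then
$$\psi\asymp r^\alpha k_r,\qquad[\log\psi]_r\le d+\alpha,\qquad|\nabla\psi(z)|\le C\psi(z)/(r+|z|).$$
We need two estimates for the commutator between the drift and convolution with $\psi$.

\begin{lemma}\label{L:comm}
{\rm(i)} Let $w\ge1$ be bounded with $\cE(w)<\infty$. Put $\bar w=\psi*w$ and $D=\Gamma w/(2w)$. Then, for every $a\in\R^d$,
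$$J_r(a)\cdot\nabla\bar w(a)\le\cB(\psi(\cdot-a),w)+\int\psi(x-a)\Big[\tfrac12D(x)+Cr^{-\alpha}\big(w(x)+\bar w(a)\big)\Big]\mu(dx).$$
{\rm(ii)} For every $T$ with $[T]_r<\infty$, we have $|J_r\cdot\nabla(\psi*T)-\psi*(J_r\cdot\nabla T)|\le C[T]_r\,a_r$.
\end{lemma}

\begin{proof}
By translation and scaling we may take $a=0$ and $r=1$. Fix $x$. Call $y$ \emph{near} if $|y-x|\le\<x\>/2$, and \emph{far} otherwise. For near $y$ we have $\psi(y)\asymp\psi(x)$. For far $y$,
\begin{equation}\label{fary}
k(y-x)\le C\psi(x),\qquad|K(y-x)-K_1(-x)|+|K_1(y-x)-K_1(-x)|\le C\psi(x)\<y\> .
\end{equation}
Indeed, if $\<y\>\ge\<x\>/4$, then each value of $K$ or $K_1$ here is $O(\<x\>^{1-d-\alpha})$. Otherwise we use the mean value theorem.

(i) Since $\int\nabla\psi\,dy=0$, we have
$$J_1(0)\cdot\nabla\bar w(0)-\cB(\psi,w)=\iint(w(y)-w(x))\,e(x,y)\,dy\,\mu(dx),$$
where
$$e(x,y)=k(y-x)(\psi(y)-\psi(x))+(K(y-x)-K_1(-x))\cdot\nabla\psi(y).$$
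For near $y$ we have $|e|\le C\psi(x)k(y-x)|y-x|/\<x\>$. By Young's inequality, the integral over such $y$ is at most $\psi(x)(D(x)/2+Cw(x))$. For far $y$, \eqref{fary} gives $|e+k(y-x)\psi(x)|\le C\psi(x)\psi(y)$. We discard the negative term $-w(y)k(y-x)\psi(x)$, and find that the integral over far $y$ is at most $C\psi(x)(w(x)+\bar w(0))$.

(ii) The difference at $0$ equals $\iint Y_x(y)\cdot\nabla T(y)\,dy\,\mu(dx)$, where
$$Y_x(y)=\psi(y)\big(K_1(-x)-K_1(y-x)\big).$$
We have $|\D Y_x|\le C\psi(x)\psi(y-x)$ for near $y$, and $|\D Y_x|\le C\psi(x)\psi(y)$ for far $y$. The flux of $Y_x$ through the sphere separating the two regions is $O(\psi(x)\<x\>^{-\alpha})$. Integrate by parts on each region, after subtracting $T(x)$ on the first and $T(0)$ on the second. The boundary terms combine to give the flux multiplied by $T(x)-T(0)$. Hence
$$\Big|\int Y_x\cdot\nabla T\,dy\Big|\le C[T]_1\,\psi(x)\Big(\int\psi(y)\log(1+|y|)\,dy+\<x\>^{-\alpha}\log(1+|x|)\Big)\le C[T]_1k_1(x).\qedhere$$
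\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{P:suff}. Assume (i), and take $q$ and $\lambda$ from Lemma \ref{L:kill}(ii). Let $w=\sqrt{W_N}$. For $F(s)=-\sqrt s$ we have $\Gamma_FW_N=\Gamma w/(2w)=D$. So \eqref{energy} gives
$$\cB(\psi(\cdot-a),w)\le\int\psi(x-a)\Big[-D-\frac\lambda2w+\frac12qw+\frac\lambda2e^{\lambda N}u_N\Big](x)\,\mu(dx).$$
By Jensen's inequality, $D\ge cr^{-\alpha}(\bar w-w)^2/w$. If $\lambda r^\alpha$ is large, the arithmetic--geometric mean inequality therefore yields
$$\frac12D+\Big(\frac\lambda2-Cr^{-\alpha}\Big)w\ge c\,r^{-\alpha}\Big(\frac{\bar w^2}w-2\bar w\Big)+\frac\lambda4w\ge c'\sqrt{\lambda r^\alpha}\;r^{-\alpha}\bar w .$$
Also $\bar w(x)\ge c\bar w(a)$ for $|x-a|\le r$. Lemma \ref{L:comm}(i) now gives
\begin{align*}
J_r(a)\cdot\nabla\bar w(a)\le{}&\Big(-c\sqrt{\lambda r^\alpha}\;r^{-d-\alpha}\mu(B(a,r))+Ca_r(a)\Big)\bar w(a)\\
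&+\int\psi(x-a)\big(qw+\lambda e^{\lambda N}u_N\big)(x)\,\mu(dx).
\end{align*}

Let $N\to\infty$. We have $W_\infty\in L^1(\mu)$, so $\psi*\sqrt{W_\infty}$ is finite by Lemma \ref{L:kill}(i). The functions $\bar w$ converge to it, together with their gradients. The term with $u_N$ tends to zero. Put $T_0=\log(\psi*\sqrt{W_\infty})$. This function is smooth and non-negative, $[T_0]_r\le d+\alpha$, and
$$J_r(a)\cdot\nabla T_0(a)\le-c\sqrt{\lambda r^\alpha}\;r^{-d-\alpha}\mu(B(a,r))+Ca_r(a)+C_*\<a\>^{-d-\alpha}.$$

We convolve this inequality with $\psi$. Since $\psi*(r^{-d}\I_{B_r})\ge c\psi$ and $\psi*\psi\le C\psi$, Lemma \ref{L:comm}(ii) shows that $T=\psi*T_0/(d+\alpha)$ satisfies
$$J_r\cdot\nabla T\le-\big(c\sqrt{\lambda r^\alpha}-C\big)a_r+C_*\<x\>^{-d-\alpha}.$$
As $T$ is smooth and $[T]_r\le1$, this proves (iii).
\end{proof}

\section{Explicit forms of the criterion}\label{S:explicit}

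We shall twice use the following fact, which is proved by iteration. Let $\ell>1$, and suppose that $G\ge0$ satisfies
\begin{equation}\label{iterate}
G(N)=O(N^{d+\alpha})\quad\text{and}\quad G(N)\le C_*+\tfrac12\ell^{-d-\alpha}G(\ell N)\quad\text{for }N\ge1 .
\end{equation}
Then $G$ is bounded on $[1,\infty)$.

\subsection{The case of $\alpha>1$}
For a function $g$ and $N\le\infty$ put
$$\|g\|_{r,N}=\inf\{[T]_r:\ x\cdot\nabla T\ge g\text{ a.e. in }B_N\}.$$
This quantity is monotone and countably subadditive in $g$, and non-decreasing in $r$. Define
$$g_w(x)=|x|^{d+\alpha}w^{-d}\mu(B(x,w))\I_{\{|x|\ge8w\}},\qquad\Sigma_r=\sum_{j\ge0}2^{-j(\alpha-1)}g_{2^jr}.$$
The function $\ell_w(x)=\log(w+|x|)$ satisfies $[\ell_w]_w\le1$ and $x\cdot\nabla\ell_w=|x|/(w+|x|)$. By adding multiples of $\ell_1$, we see that the condition in Theorem \ref{T:explicit}(i) implies $\|g_1\|_{1,\infty}<\infty$, and that it holds whenever $\|g_r\|_{r,\infty}<\infty$ for some $r\ge1$.

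\begin{lemma}\label{L:avg}
For $j\ge0$ we have $\|g_{2^jr}\|_{2^jr,N}\le C(j+1)\|g_r\|_{r,2N}$. Hence $\|\Sigma_r\|_{r,N}\le C\|g_r\|_{r,2N}$.
\end{lemma}

\begin{proof}
Let $j\ge1$ and $w=2^jr$, and suppose that $x\cdot\nabla T\ge g_r$ in $B_{2N}$. Fix a smooth probability density $\phi$ supported in $B_3$ and bounded below on $B_2$. Put $\phi_w=w^{-d}\phi(\cdot/w)$ and $T_w=\phi_w*T$. Then $[T_w]_w\le Cj[T]_r$, and
$$x\cdot\nabla T_w(x)=\phi_w*(y\cdot\nabla T)(x)+\int\D(z\phi_w(z))\,(T(x-z)-T(x))\,dz .$$
For $8w\le|x|<N$, the first term is at least $cg_w(x)$ and the second is at least $-Cj[T]_r$. For $|x|<8w$ we have $|x\cdot\nabla T_w|\le Cj[T]_r|x|/w$. So the function $CT_w+C'j[T]_r\ell_w$ is admissible for $g_w$ in $B_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:explicit}(i)]
We first show that either of the two conditions implies
$$\mu(|x|>R)=O(R^{-\alpha}\log R),$$
and hence $\int|y|\,d\mu<\infty$. Under \eqref{ray}, integrate along the rays through the shell $R\le|x|\le2R$. Under exponential ergodicity, \eqref{flux1} and Lemma \ref{L:kill}(ii) bound the variance of $f_R$ by $CnR^{-\alpha}+C_*e^{-c_*n}$. We then take $n$ to be a large multiple of $\log R$.

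Let $|x|\ge16r$. If $|x-y|>|x|/16$, then $|K_r(x-y)-K(x)|\le C|y||x|^{-d-\alpha}$. Splitting the ball $|x-y|\le|x|/16$ into dyadic shells, we obtain
\begin{equation}\label{rays}
|x|^{d+\alpha}|J_r(x)-K(x)|\le Cr^{1-\alpha}\Sigma_r(x)+C_*,\qquad cr^{-\alpha}g_r(x)\le|x|^{d+\alpha}a_r(x)\le Cr^{-\alpha}\Sigma_r(x)+C .
\end{equation}
Recall also that $|x|^{d+\alpha}K(x)=-c_{d,\alpha}x/\alpha$.

Suppose that $\|g_1\|_{1,\infty}<\infty$, and let $r=2^n$. By Lemma \ref{L:avg} there is $T$ with $[T]_r\le1$ and $x\cdot\nabla T\ge c_*\Sigma_r/(n+1)$, where $c_*$ does not depend on $n$. Since $|\nabla T|\le1/r$, \eqref{rays} gives
$$|x|^{d+\alpha}J_r\cdot\nabla T\le-\Big(\frac{c_*}{n+1}-C2^{-n\alpha}\Big)\Sigma_r+C_*,\qquad|x|\ge16r .$$
For large $n$, this and \eqref{rays} imply ${\rm H}(r,\Lambda_0)$.

Conversely, let $X$ be exponentially ergodic. Fix a large $\Lambda$, and take $r\ge1$ and $T$ from Theorem \ref{T:main}(iii). By \eqref{H} and \eqref{rays},
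$$r^\alpha\,x\cdot\nabla T\ge c\Lambda g_r-C\Sigma_r-C_*,\qquad|x|\ge16r .$$
After adding a multiple of $\ell_r$ to $T$, the inequality holds everywhere and without the term $C_*$. Lemma \ref{L:avg} then gives
$$\|g_r\|_{r,N}\le C_*+C\Lambda^{-1}\|g_r\|_{r,2N}.$$
Using multiples of $\ell_r$ as test functions, we also have $\|g_r\|_{r,N}=O(N^{d+\alpha})$. If $\Lambda$ is large, \eqref{iterate} shows that $\|g_r\|_{r,N}$ is bounded in $N$. The Arzel\`a--Ascoli theorem now gives $\|g_r\|_{r,\infty}<\infty$.
\end{proof}

\subsection{The case of $d=1$ or a radial target}

\begin{proof}[Proof of Theorem \ref{T:explicit}(ii)]
Put
$$\nu(I)=\int_{\{|y|\in I\}}|y|^\alpha\,\mu(dy),\qquad\Theta_p(s)=\int_{[s/2,2s]}(r+|s-s'|)^{-p}\,\nu(ds').$$
Let $|x|=s$, $s'\in[s/2,2s]$ and $p\in\{\alpha,1+\alpha\}$. The mean of $(r+|x-y|)^{1-d-p}$ over the sphere $|y|=s'$ is at most $Cs^{1-d}(r+|s-s'|)^{-p}$. For $d=1$ this bound holds at each of the two points. We treat the region $|y|\notin[s/2,2s]$ by dominated convergence. For fixed $r$ and large $s$ this gives
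\begin{gather}
s^{d+\alpha-1}|J_r(x)-K(x)|\le C\Theta_\alpha(s)+o(1),\qquad s^{d+\alpha-1}a_r(x)\le C\Theta_{1+\alpha}(s)+C/s,\label{shell1}\\
s^{d+\alpha-1}(a_r(x)+a_r(-x))\ge cr^{-1-\alpha}\nu([s-r/2,s+r/2]).\label{shell2}
\end{gather}

Assume \eqref{log}, and let $r\ge2$. With constants independent of $r$, we have
$$\Theta_\alpha\le C_*r^{-\alpha}\log r,\qquad\Theta_{1+\alpha}\le C_*r^{-1-\alpha}\log r,\qquad\int_a^{a+w}\Theta_{1+\alpha}(s)\,ds\le C_*r^{-\alpha}\log(2+w).$$
Thus $T(x)=A_1\int_0^{|x|}\Theta_{1+\alpha}(s)\,ds$ satisfies $[T]_r\le C_*A_1r^{-\alpha}\log r$. For large $r$, \eqref{shell1} gives $J_r(x)\cdot x/s\le-cs^{1-d-\alpha}$ for large $s$. By \eqref{shell1} again, \eqref{H} holds with $\Lambda=\Lambda_0$ if $A_1$ is a large multiple of $\Lambda_0$. Finally, $[T]_r\le1$ when $r$ is large.

Conversely, let $X$ be exponentially ergodic. Fix a large $\Lambda$. Take $r\ge1$ and a smooth $T$ from Theorem \ref{T:main}(iii), and let $S$ and $A$ be as in Lemma \ref{L:far}. Set
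$$G(N)=\sup_{|x|\le N}|x|^{d+\alpha-1}|J_r(x)| .$$
The vector $J_r(x)$ is parallel to $x$. So, for a unit vector $e$, \eqref{S} shows that $\partial_sS(se)$ has constant sign for large $s$, and that
$$\Lambda s^{d+\alpha-1}a_r(se)\le2G(s)\,|\partial_sS(se)| .$$
Integrate over $s\in[a-r,a+w+r]$, for both $e$ and $-e$, and use \eqref{shell2}. For large $a$ and all $w\ge0$ we get
\begin{equation}\label{nu}
\nu([a,a+w])\le C\Lambda^{-1}r^\alpha G(a+w+r)\Big[\log\Big(3+\frac wr\Big)+A\log\Big(1+\frac{w+2r}{a-r}\Big)\Big].
\end{equation}

We apply this to the intervals $[s-2^jr,s+2^jr]\cap[s/2,2s]$. For large $s$ it follows that
$$\Theta_\alpha(s)\le C\Lambda^{-1}G(3s)\sum_{j\ge0}2^{-j\alpha}\Big(j+1+A\min\{1,2^jr/s\}\Big)\le C'\Lambda^{-1}G(3s).$$
By \eqref{shell1}, $G(N)\le C_*+C\Lambda^{-1}G(3N)$. Also $G(N)=O(N^{d+\alpha-1})$, since $J_r$ is bounded. If $\Lambda$ is large, then $G$ is bounded by \eqref{iterate}. Now \eqref{nu} implies \eqref{log}, because $\nu$ is finite on bounded sets.
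\end{proof}

\section{Convergence in the weighted total variation distance}\label{S:weighted}

In this section $c$ and $C$ may also depend on $\beta$ and on the supremum in \eqref{tail} or \eqref{weak}. To prove \eqref{weighted}, it suffices to find $t_0>0$ such that
\begin{equation}\label{harris}
P_{t_0}V_0\le\tfrac12V_0+C_*,\qquad\sup_{t\le t_0}P_tV_0\le C_*V_0 .
\end{equation}
Indeed, the sublevel sets of $V_0$ are small for $P_{t_0}$ by Lemma \ref{L:small}. Harris' theorem \cite[Theorem 1.2]{HM} then gives \eqref{weighted} along the multiples of $t_0$, and the second bound extends it to all $t$.

\subsection{The case of $d\ge2$ under condition \eqref{tail}}

\begin{lemma}\label{L:lsi}
Assume \eqref{tail}. Let $g\mu$ be a probability measure, and put $m=\int\<x\>^\beta g\,d\mu$. Then
$$\int g\log g\,d\mu\le s\big(\cE(\sqrt g)+m\big)+C\log(2/s),\qquad0<s\le1 .$$
\end{lemma}

\begin{proof}
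Put $Q=\int g\<y\>^{-d-\alpha}dy$. We use the inequality $g(x)\le2g(y)+2(\sqrt{g(x)}-\sqrt{g(y)})^2$ twice. First interchange $x$ and $y$, and integrate in $x$ over a fixed ball of $\mu$-measure at least $1/2$. This gives $Q\le C(1+\cE(\sqrt g))$. Next average over $y\in B(x,\delta)$ with $\delta\le1$, which gives
$$g(x)\le C\delta^{-d}\<x\>^{d+\alpha}Q+C\delta^\alpha\Gamma(\sqrt g)(x).$$
Choosing $\delta^d=\min\{1,2C\<x\>^{d+\alpha}Q/g(x)\}$, we obtain
$$g^{1+\alpha/d}\le C\big(\<x\>^{d+\alpha}Q\big)^{\alpha/d}\big(g+\Gamma(\sqrt g)\big).$$
Divide by $\<x\>^{(d+\alpha)\alpha/d}$, integrate against $\mu$, and apply Jensen's inequality for the measure $g\mu$. We get
$$\int g\log g\,d\mu\le C+C\log(1+\cE(\sqrt g))+(d+\alpha)\int g\log\<x\>\,d\mu .$$
The last integral is at most $\beta^{-1}\log m$, and the lemma follows.
\end{proof}

\begin{proposition}\label{P:moment}
If $d\ge2$ and \eqref{tail} holds, then $P_tV_0\le Ce^{-ct}V_0+C$ for all $t\ge0$.
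\end{proposition}

\begin{proof}
The constants depend on the target only through the supremum in \eqref{tail}. By approximation and Fatou's lemma, we may therefore assume that the target is smooth.

\emph{Step 1: a family of test functions.} Put $\gamma=d+\alpha-2>0$ and $\kappa=\frac12\min\{\alpha,2-\alpha\}$. For $0<r\le1$, let $G_r$ be the radial function that vanishes at infinity and has $\nabla G_r=K_r$. Then
$$G_r(z)\asymp(|z|\vee r)^{-\gamma},\qquad|\partial_rG_r|\le Cr^{1-d-\alpha}\I_{B_r}.$$
Set $\Phi_r=G_r*\mu$, so that $\nabla\Phi_r=J_r$. By \eqref{tail},
$$\Phi_r\asymp\<x\>^{-\gamma},\qquad|\partial_r\Phi_r|\le Cr^{1-\alpha}\<x\>^{-d-\alpha},\qquad a_r\le Cr^{-\alpha}\<x\>^{-d-\alpha}.$$
Moreover, $|\nabla J_r|\le Ca_r$ by \eqref{kernel}, and $|J_r|^2\le Ca_r\Phi_r$ by the Cauchy--Schwarz inequality.

Let $U_r=\Phi_r^{-\beta/\gamma}\asymp\<x\>^\beta$. Then $\nabla U_r=-\theta_rJ_r$ with $\theta_r\asymp\<x\>^{\beta+\gamma}$, and
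\begin{equation}\label{U}
|\partial_rU_r|\le Cr^{1-\alpha},\qquad|\nabla U_r|^2\le Cr^{-\alpha}\<x\>^{2\beta-2},\qquad|\nabla^2U_r|\le Cr^{-\alpha}\<x\>^{\beta-2}.
\end{equation}
In particular, $|U_r-U_s|\le Cs^{2-\alpha}$ for $r\le s\le1$. Comparing $U_r$ with $U_s$ for $s=(r\vee|z|)\wedge1$, we find that
$$|U_r(x+z)+U_r(x-z)-2U_r(x)|\le C\begin{cases}(r\vee|z|)^{2-\alpha},&|z|\le1,\\|z|^\beta,&|z|>1.\end{cases}$$
Hence $|\cA_rU_r|\le Cr^{\kappa-\alpha}$.

\emph{Step 2: the moment.} Let $X_t\sim g_t\mu$, where $g_0$ is smooth, positive and constant outside a compact set. Write
$$m=\int\<x\>^\beta g_t\,d\mu\ge1,\qquad H=\int g_t\log g_t\,d\mu\ge0,\qquad\cE=\cE(\sqrt{g_t}).$$
Lemma \ref{L:smooth} and the inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ give
$$H'=\int g_tL\log g_t\,d\mu=-\int g_t\,\Gamma_{-\log}\,g_t\,d\mu\le-\cE .$$

Apply \eqref{split} with $f=U_r$ and $g=g_t$. The first term on the right equals $-\int\theta_r|J_r|^2g\,dy$. In the last term write
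$$|g(y)-g(x)|=|\sqrt{g(y)}-\sqrt{g(x)}|\,\big(\sqrt{g(y)}+\sqrt{g(x)}\big).$$
The part containing the summand $\sqrt{g(y)}$ is at most $\int\theta_r|J_r|\sqrt g\,Y\,dy$. By \eqref{tail} and the Cauchy--Schwarz inequality,
$$Y(y)^2\le Cr^{2-\alpha}\<y\>^{-d-\alpha}\int\big(\sqrt{g(y)}-\sqrt{g(x)}\big)^2k(y-x)\,\mu(dx).$$
Since $\theta_r\<y\>^{-d-\alpha}\le C$, this part is at most $\frac12\int\theta_r|J_r|^2g\,dy+Cr^{2-\alpha}\cE$. By \eqref{U}, the part containing the summand $\sqrt{g(x)}$ is at most $C(r^{2-2\alpha}m\,\cE)^{1/2}$. As $2\kappa\le2-\alpha$, for every $\delta\in(0,1)$ we get
\begin{equation}\label{moment}
\int g_tLU_r\,d\mu\le-\frac12\int\theta_r|J_r|^2g_t\,dy+(C+\delta m)r^{\kappa-\alpha}+C\delta^{-1}r^\kappa\cE .
\end{equation}
By Lemma \ref{L:far} and \eqref{tail}, we have $\theta_1|J_1|^2\ge c\<x\>^\beta\rho$ outside a fixed ball. So for $r=1$ the first term on the right of \eqref{moment} is at most $C-c_1m$, for some $c_1\in(0,1)$. Fix $\delta=c_1/2$, and let $A=C\delta^{-1}+1$, with the constant $C$ of \eqref{moment}.

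\emph{Step 3: conclusion.} Put $r(t)=(t\wedge1)^{1/\alpha}$, $\tau=\kappa/\alpha$ and
$$\mathcal F(t)=\int U_{r(t)}\,g_t\,d\mu+A(t\wedge1)^\tau H(t)\ge c\,m(t).$$
For $t<1$ we use \eqref{U}, \eqref{moment} and Lemma \ref{L:lsi} with $s=t/A$. They give
$$\mathcal F'\le Ct^{\tau-1}m-t^\tau\cE+At^{\tau-1}H\le Ct^{\tau-1}\log(2/t)\,\mathcal F .$$
The factor in front of $\mathcal F$ is integrable on $(0,1)$. Also $\mathcal F(0+)\le Cm(0)$, because $H$ is bounded. Hence $\mathcal F(t)\le Cm(0)$ for $t\le1$, with a constant that does not depend on $H(0)$.

For $t>1$, \eqref{moment} and Lemma \ref{L:lsi} with $s=1$ give
$$\mathcal F'\le C-\tfrac12c_1m-\cE\le C'-c\mathcal F .$$
Thus $m(t)\le Ce^{-ct}m(0)+C$ for all $t$. Finally, let $g_0\mu$ converge weakly to a point mass, with convergence of the $\beta$-moments.
\end{proof}

\subsection{The case of $d=1$ or a radial target}

\begin{lemma}\label{L:mono}
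Let $d=1$ or let $V$ be radial. If $|x|\le|y|$, then for all $s,t\ge0$,
$$\Pp^x(|X_t|>s)\le\Pp^y(|X_t|>s)+\Pp^{-y}(|X_t|>s).$$
\end{lemma}

\begin{proof}
It is enough to prove the corresponding inequality for $\Ee\,h(|X_t|)$, where $h\ge0$ is bounded, continuous and non-decreasing. We may then assume that the target is smooth. If $d=1$, solutions driven by the same noise remain ordered, and $x$ lies between $y$ and $-y$. If $V$ is radial, the flow of $b$ preserves the class of bounded radial non-decreasing functions. So does convolution with the radially decreasing density $p_t$. Since $b$ is Lipschitz, the splitting scheme that alternates these two operations converges to $P_t$. Hence $P_t$ preserves the class as well.
\end{proof}

\begin{proposition}\label{P:radial}
Let $d=1$ or let $V$ be radial. Then \eqref{weak} implies \eqref{harris}.
\end{proposition}

\begin{proof}
Put $F_t(R,s)=\sup_{|x|\le R}\Pp^x(|X_t|>s)$. Fix an integer $n\ge1$, and let $\sigma=\sigma_{2R}$. There is $R_n\ge1$ such that
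$$\Pp^\mu(u<\sigma,\ |X_u|\le R)\ge1/2\qquad\text{for }R\ge R_n,\ u\le n .$$
For $|x|\le R$, Lemma \ref{L:mono} gives
$$\int_{\{|z|>2R\}}\Pp^{x+z}(|X_t|>s)\,k(z)\,dz\ge c\int_{\{|y|>3R\}}\Pp^y(|X_t|>s)\,k(y)\,dy\ge cR^{-\alpha}F_t(R,s).$$
Let $R\ge R_n$, $s\ge1$ and $t\le n$. By \eqref{jump}, stationarity, \eqref{weak} and \eqref{flux2},
\begin{gather*}
cR^{-\alpha}\int_0^nF_u(R,s)\,du\le\Pp^\mu(|X_n|>s)\le Cs^{-\alpha},\\
cnR^{-\alpha}F_t(R,s)\le\Pp^\mu(\sigma\le n,\ |X_{\sigma+t}|>s)\le\Pp^\mu\Big(\sup_{u\le2n}|X_u|>s\Big)\le Cns^{-\alpha}.
\end{gather*}
Take $R=|x|\vee R_n$, use also $F_t\le1$, and integrate against $s^{\beta-1}ds$. We obtain
$$\frac1n\int_0^nP_uV_0\,du\le Cn^{-\beta/\alpha}V_0+C_n,\qquad\sup_{t\le n}P_tV_0\le CV_0+C_n,$$
where $C$ does not depend on $n$. Therefore
$$P_nV_0=\frac1n\int_0^nP_u(P_{n-u}V_0)\,du\le C^2n^{-\beta/\alpha}V_0+C_n' .$$
So \eqref{harris} holds with $t_0=n$ for large $n$.
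\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weighted}]
Part (i) follows from Proposition \ref{P:moment} if $d\ge2$. If $d=1$, it follows from Proposition \ref{P:radial}, since \eqref{tail} implies \eqref{weak}.

For (ii), note that $f_R\le R^{-\beta}V_0$. By \eqref{weighted} we can fix $t$ such that $P_tf_R\le1/2$ on $\{2R\le|x|\le4R\}$ for all large $R$. On this set $f_R=1$, so \eqref{flux1} gives $\mu(2R\le|x|\le4R)\le CtR^{-\alpha}$. Summing over dyadic shells yields \eqref{weak}.

Part (iii) follows from (ii) and Proposition \ref{P:radial}.
\end{proof}

\end{document}
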